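\documentclass[parskip=never,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}_\infty}
\newcommand{\CAT}{\mathfrak{Cat}_\infty}
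\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Loc}{L}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\mcolim}{\operatorname{colim}^{\dagger}}

\title{Marked cofinality via Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functor $f\colon\C^\dagger\to\D^\dagger$ of marked $\infty$-categories is marked
cofinal if restriction along $f$ preserves marked colimits in every
$\infty$-bicategory. Abell\'an Garc\'ia characterized such functors in two ways: by
equivalences between localized slices, and by three conditions on initial objects.
We give short proofs of both characterizations. Each comes down to one pointwise Kan
extension of a functor between $\infty$-categories. The only fibrations involved are
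left fibrations. We use neither free Cartesian fibrations, nor straightening for
diagrams of $\infty$-categories, nor the formula for marked colimits in terms of the
Grothendieck construction.
\end{abstract}

\tableofcontents

\section{Introduction}

The computation of a colimit often begins with a change of indexing category. For
$\infty$-categories, Joyal's form of Quillen's Theorem~A says when this is allowed:
a functor $\C\to\D$ is cofinal exactly when every slice $\C_{d/}$ is weakly
contractible \cite{Qui}, \cite[Theorem 4.1.3.1]{HTT}. In an $\infty$-bicategory the
triangles of a cone may be filled by non-invertible $2$-morphisms, and a marking of
the indexing category prescribes which of these must be invertible. The resulting
marked colimits range from conical to lax ones. The corresponding cofinality
criterion is the main theorem of \cite{Ab}.

This paper gives a proof of that theorem from the basic theory of
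$\infty$-categories. The statement concerns all $\infty$-bicategories, but the
argument uses only formal properties of them.

\medskip\noindent
\textbf{Marked colimits in $\infty$-bicategories.}
Let $\D^\dagger$ be a marked $\infty$-category and let $\Loc$ denote localization at
the marked edges. The \emph{marked colimit} $\mcolim_{\D}F$ of a diagram
$F\colon\D\to\BB$ in an $\infty$-bicategory is its colimit weighted by
\[
  P_{\D}\colon\D^{\op}\longrightarrow\Cat,\qquad d\longmapsto\Loc(\D_{d/}^\dagger).
\]
A marked functor $f\colon\C^\dagger\to\D^\dagger$ is \emph{marked cofinal} if, for
all $\BB$ and $F$, each of $\mcolim_{\C}Ff$ and $\mcolim_{\D}F$ exists as soon as
the other does, and the comparison map between them is then an equivalence.

\medskip\noindent
\textbf{The cofinality criterion.}
We prove the following, which combines Theorems 1.4 and 5.10 of \cite{Ab}.

\begin{theorem}\label{thm:main}
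For a marked functor $f\colon\C^\dagger\to\D^\dagger$ the following are equivalent.
\begin{enumerate}[(a)]
\item The functor $f$ is marked cofinal.
\item For every $d\in\D$ the functor
  $\Loc(\C_{d/}^\dagger)\to\Loc(\D_{d/}^\dagger)$ is an equivalence.
\item The following three conditions hold.
  \begin{enumerate}[(1)]
  \item For every $d\in\D$, some morphism $g_d\colon d\to f(c)$ is initial both in
    $\Loc(\C_{d/}^\dagger)$ and in $\Loc(\D_{d/}^\dagger)$.
  \item Every marked morphism $d\to f(c)$ is initial in $\Loc(\C_{d/}^\dagger)$.
  \item For every marked morphism $u\colon d\to d'$, the functor
    $u^*\colon\Loc(\C_{d'/}^\dagger)\to\Loc(\C_{d/}^\dagger)$ preserves initial
    objects.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}[Theorem A$^\dagger$]
If these conditions hold, then $\Loc(\C^\dagger)\to\Loc(\D^\dagger)$ is an
equivalence.
\end{corollary}

The equivalence of (a) and (b) comes from a left Kan extension. The functor that
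sends $H\colon\C\to\Sp$ to the localized total space of its left fibration preserves
colimits, as one sees on nerves. Left Kan extension takes representable presheaves
to representable presheaves. These two facts together show that the left Kan
extension of $P_{\C}$ along $f^{\op}$ is $d\mapsto\Loc(\C_{d/}^\dagger)$.

The equivalence of (b) and (c) comes from a right Kan extension. On functors that
invert the marked edges, the three conditions say that $f^*$ has a right adjoint
with invertible counit and is conservative. This proves Theorem~A$^\dagger$
directly. The conditions pass to the functors $\C_{d/}\to\D_{d/}$, and
Theorem~A$^\dagger$ for those functors is (b).

\medskip\noindent
\textbf{Earlier work.}
The proof in \cite{Ab} rests on the free Cartesian fibrations of \cite{GHN} and
their fiberwise localizations, on an end formula for natural transformations, and on
the computation of marked colimits by a localized Grothendieck construction (see
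also \cite{Ber}). Conditions (1)--(3) originate in \cite{AS1}. In \cite{Ab} they are
used to build an inverse map of Cartesian fibrations out of a fiberwise initial
section, and Theorem~A$^\dagger$ is deduced afterwards.

The criterion has since been extended to higher indexing categories, which we do not
consider here. Abell\'an and Stern \cite[Theorem 3.31]{AS2}, building on \cite{GHL},
use a model structure for $2$-Cartesian fibrations and its Grothendieck
construction. Abell\'an, Haugseng and Martini \cite[\S5.5]{AHM} give a
model-independent treatment, which is short once their theory of decorated
$(\infty,2)$-categories and partial fibrations is in place. Gepner and Heine prove a
version within oriented category theory \cite[Theorem 3.4.12]{GH}. The proof below
needs none of these theories.

Several of our steps have precedents. To compare weights by left Kan extension is
classical \cite[Chapter 4]{Kel}, and Keidar and Yanovski \cite{KY} treat unmarked
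cofinality by means of weights. The statement of Proposition~\ref{prop:kan} and the
use of corepresentable test diagrams are already in
\cite[Propositions 5.3 and 5.6]{Ab}. Proposition~\ref{prop:colim} can be extracted
from the Grothendieck formula just mentioned; compare also
\cite[Corollary 3.4.7]{GH}. Lemma~\ref{lem:initial} is standard
(cf.\ \cite[Proposition 7.1.10]{Cis}), and the easy implication
(b)$\Rightarrow$(c) is argued as in \cite{AS2}. Right Kan extensions are used to
study reflective localizations in \cite[Proposition 5.2.7.12]{HTT}. What we add is
the direct passage from nerves to Proposition~\ref{prop:kan}, and the proof of
(c)$\Rightarrow$(b) by an adjunction followed by slicing. All of the steps are
proved below.

\section{Preliminaries}

\begin{notation}
We write $\Sp$ and $\Cat$ for the $\infty$-categories of spaces and of small
$\infty$-categories, and $\CAT$ for the $\infty$-bicategory of small
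$\infty$-categories. Indexing $\infty$-categories are small. Mapping spaces are
written $\D(d,d')$ or $\Map(-,-)$. For $f\colon\C\to\D$ and $d\in\D$ we put
$\C_{d/}=\C\times_{\D}\D_{d/}$, with objects $(c,v\colon d\to f(c))$. The symbol
$f^*$ denotes restriction along $f$ or along $f^{\op}$.
\end{notation}

Besides the Yoneda lemma, we use the following standard results.
\begin{enumerate}[leftmargin=2.8em]
\item[(K)] \emph{Kan extensions} \cite[\S4.3]{HTT}, \cite[\S6.4]{Cis}.
  Let $f\colon\C\to\D$ and $H\colon\C\to\X$ be functors. If $H$ has a limit over
  each $\C_{d/}$, there are a functor $f_*H\colon\D\to\X$ and a map
  $\varepsilon\colon f^*f_*H\to H$ such that, for each $d$, the maps
  \[
    \varepsilon_c\circ f_*H(v)\colon f_*H(d)\longrightarrow H(c),
    \qquad (c,v)\in\C_{d/},
  \]
  form a limit cone. Any such pair induces equivalences
  $\Map(M,f_*H)\simeq\Map(f^*M,H)$ for all $M\colon\D\to\X$. Dually, left Kan
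  extensions with cocomplete target are characterized by a colimit formula, so they
  are preserved by functors that preserve colimits.
\item[(N)] \emph{Nerves} \cite{JT}. The functor $\Cat\to\Fun(\Delta^{\op},\Sp)$,
  $\E\mapsto\Map(\Delta^\bullet,\E)$, is fully faithful.
\item[(U)] \emph{Universality} \cite[Lemma 6.1.3.14]{HTT}. Colimits of spaces
  commute with base change.
\item[(L)] \emph{Left fibrations} \cite[\S\S2.1--2.2]{HTT}. There is an equivalence
  $H\mapsto\Un(H)$ from $\Fun(\C,\Sp)$ to the $\infty$-category of left fibrations
  over $\C$. It takes restriction to base change and $\C(c,-)$ to $\C_{c/}$. Since
  $\{0\}\subseteq\Delta^n$ is left anodyne, the fiber of
  $\Map(\Delta^n,\Un(H))\to\Map(\Delta^n,\C)$ over $\sigma$ is $H(\sigma(0))$,
  naturally in $H$.
\end{enumerate}

\subsection{Markings and localizations}

\begin{definition}
A \emph{marked $\infty$-category} $\E^\dagger$ is an $\infty$-category with a
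collection of edges that includes the degenerate ones. \emph{Marked functors} are
those that preserve these edges. Let $\Fun^\dagger(\E,\X)\subseteq\Fun(\E,\X)$ be
the full subcategory of functors that invert the marked edges. The
\emph{localization} $\ell\colon\E\to\Loc(\E^\dagger)$ is the essentially surjective
functor for which $\ell^*\colon\Fun(\Loc(\E^\dagger),\X)\to\Fun^\dagger(\E,\X)$ is
an equivalence for every $\X$ \cite[\S7.1]{Cis}. We usually omit $\ell$ from the
notation for objects.
\end{definition}

\begin{lemma}\label{lem:initial}
Let $\E^\dagger$ be a marked $\infty$-category and let $e\in\E$.
\begin{enumerate}[(i)]
\item If $e$ is initial in $\Loc(\E^\dagger)$, then every $H\in\Fun^\dagger(\E,\X)$
  has a limit, and the projection $\lim H\to H(e)$ is an equivalence.
\item If $e$ is initial in $\E$, then it is initial in $\Loc(\E^\dagger)$.
\end{enumerate}
\end{lemma}

\begin{proof}
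The functor $\ell^*$ is fully faithful and preserves constant functors. Hence a
functor $\bar H\colon\Loc(\E^\dagger)\to\X$ and its restriction $\bar H\ell$ have
the same cones, and so the same limit cones. A limit over an $\infty$-category with
an initial object is given by evaluation at that object, which proves (i).

In the situation of (ii), the same two remarks show that the evaluation map
$\Map(*,\bar H)=\lim\bar H\to\bar H(e)$ is an equivalence for every
$\bar H\colon\Loc(\E^\dagger)\to\Sp$. By the Yoneda lemma, the functor corepresented
by $e$ on $\Loc(\E^\dagger)$ is then the terminal functor.
\end{proof}

\subsection{Localized left fibrations}

\begin{definition}
Let $\C^\dagger$ be a marked $\infty$-category. In a left fibration over $\C$, such
as a slice $\C_{d/}$, we mark the edges that lie over marked edges. Maps over $\C$
preserve this marking, so we obtain a functor
\[
  \Lambda_{\C}\colon\Fun(\C,\Sp)\longrightarrow\Cat,
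  \qquad H\longmapsto\Loc(\Un(H)^\dagger).
\]
\end{definition}

\begin{proposition}\label{prop:colim}
The functor $\Lambda_{\C}$ preserves small colimits.
\end{proposition}

\begin{proof}
Let $H=\colim_iH_i$, and put $\E=\Un(H)$ and $\E_i=\Un(H_i)$. The map
\[
  \colim_i\Map(\Delta^n,\E_i)\longrightarrow\Map(\Delta^n,\E)
\]
lies over $\Map(\Delta^n,\C)$. By (U) and (L), its fiber over $\sigma$ is
$\colim_iH_i(\sigma(0))\to H(\sigma(0))$, which is an equivalence. So the map is an
equivalence for every $n$, and (N) gives
\[
  \Map(\E,\X)\simeq\lim_i\Map(\E_i,\X)\qquad\text{for every }\X\in\Cat.
\]
Now take $n=1$ and let $\sigma$ be marked. Every component of $H(\sigma(0))$ is hit
by some $H_i(\sigma(0))$, so every marked edge of $\E$ is equivalent to the image of
a marked edge of some $\E_i$. A functor on $\E$ therefore inverts the marked edges
if and only if its restriction to each $\E_i$ does. Passing to the components of
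such functors, we get
$\Map(\Loc(\E^\dagger),\X)\simeq\lim_i\Map(\Loc(\E_i^\dagger),\X)$.
\end{proof}

\section{Weighted colimits}

For $W,G\colon\D^{\op}\to\Cat$, let $\Nat(W,G)$ be the mapping $\infty$-category in
the $\infty$-bicategory $\Fun(\D^{\op},\CAT)$. Cotensors in this $\infty$-bicategory
are formed objectwise. That is, for $\K\in\Cat$ and $G^{\K}=\Fun(\K,G(-))$ there is
an equivalence of spaces
\begin{equation}\label{eq:cotensor}
  \Map(\K,\Nat(W,G))\simeq\Map(W,G^{\K}),
\end{equation}
natural in $W$ and $G$ and compatible with restriction in $\D$. This is built into
the presentation of $\Fun(\D^{\op},\CAT)$ by the projective model structure on
diagrams of marked simplicial sets; see \cite[\S A.3.4]{HTT} and \cite{Lur}. We need
only two further facts about $\infty$-bicategories: the Yoneda lemma \cite{Hin}, and
that a natural transformation is an equivalence when all its components are.

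\begin{definition}
Let $F\colon\D\to\BB$ be a diagram in an $\infty$-bicategory and let
$W\colon\D^{\op}\to\Cat$. A \emph{colimit of $F$ weighted by $W$} is an object
corepresenting the functor
\[
  \BB\longrightarrow\CAT,\qquad b\longmapsto\Nat\bigl(W,\BB(F(-),b)\bigr).
\]
\end{definition}

The next lemma says that the colimit of $\D(d,-)\colon\D\to\Sp\subseteq\CAT$
weighted by $W$ is $W(d)$.

\begin{lemma}\label{lem:coyoneda}
Evaluation at $d$, followed by evaluation at $\id_d$, is an equivalence
\[
  \Nat\bigl(W,\Fun(\D(d,-),\X)\bigr)\longrightarrow\Fun(W(d),\X),
\]
natural in $W$ and in $\X\in\CAT$.
\end{lemma}

\begin{proof}
Both evaluation maps are natural. The $\infty$-category $\Fun(\D(d,d'),\X)$ is the
limit of the constant diagram $\X$ over the space $\D(d,d')$. So by (K), evaluation
at $\id_d$ exhibits $\Fun(\D(d,-),\X)$ as the right Kan extension of $\X$ along
$\{d\}\to\D^{\op}$. Our map is therefore an equivalence on underlying spaces, for
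every $\X$. By \eqref{eq:cotensor}, applying $\Map(\K,-)$ to it gives that
equivalence of spaces with $\Fun(\K,\X)$ in place of $\X$. As $\K$ is arbitrary, the
map is an equivalence.
\end{proof}

\section{Marked colimits}

From now on, $f\colon\C^\dagger\to\D^\dagger$ is a marked functor.

\subsection{The weights}

\begin{definition}
Let $h_f\colon\D^{\op}\to\Fun(\C,\Sp)$ be the functor $d\mapsto\D(d,f(-))$, and set
\[
  P_f=\Lambda_{\C}\circ h_f\colon\D^{\op}\longrightarrow\Cat,
  \qquad P_f(d)=\Loc(\C_{d/}^\dagger).
\]
We write $P_{\C}$ and $P_{\D}$ for $P_{\id_{\C}}$ and $P_{\id_{\D}}$. The
\emph{marked colimit} $\mcolim_{\D}F$ of $F\colon\D\to\BB$ is the colimit of $F$
weighted by $P_{\D}$.
\end{definition}

There are two natural transformations
\[
  \eta\colon P_{\C}\longrightarrow f^*P_f,
  \qquad A_f\colon P_f\longrightarrow P_{\D}.
\]
The first is obtained by applying $\Lambda_{\C}$ to the map
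$h_{\id_{\C}}\to f^*h_f$ given by $\C(-,-)\to\D(f(-),f(-))$. The second is induced
by the projections $\C\times_{\D}\D_{d/}\to\D_{d/}$, so its components are the
functors in Theorem~\ref{thm:main}(b). For $G\colon\D^{\op}\to\Cat$ they give maps
\begin{equation}\label{eq:restrict}
  \Nat(P_{\D},G)\xrightarrow{\ A_f^*\ }\Nat(P_f,G)
  \xrightarrow{\ \eta^*\circ f^*\ }\Nat(P_{\C},f^*G),
\end{equation}
natural in $G\in\Fun(\D^{\op},\CAT)$.

\begin{definition}
Let $F\colon\D\to\BB$ be a diagram for which $\mcolim_{\C}Ff$ and $\mcolim_{\D}F$
exist. With $G=\BB(F(-),b)$, the composite \eqref{eq:restrict} is a map of
corepresentable functors of $b$. The corresponding morphism
$\mcolim_{\C}Ff\to\mcolim_{\D}F$ is the \emph{comparison map}.
\end{definition}

\begin{remark}
This remark only compares conventions. We have described the weights as in the
introduction of \cite{Ab}. In the body of that paper, $P_f$ is denoted
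$\mathfrak{C}^\dagger_{\D/}$ and is encoded by the fiberwise localization of the
Cartesian fibration $\C\times_{\D}\D^{\Delta^1}\to\D$ classifying $d\mapsto\C_{d/}$.
A marked edge of this fibration is a marked edge of a fiber followed by a Cartesian
edge, so fiberwise localization corresponds to objectwise localization, and the two
descriptions agree. The comparison maps agree too: the second map of
\eqref{eq:restrict} is characterized in \cite{Ab} by compatibility with the sections
$c\mapsto\id_c$ and $c\mapsto(c,\id_{f(c)})$, and $\eta$ takes the first section to
the second.
\end{remark}

\subsection{Change of indexing category}

\begin{proposition}\label{prop:kan}
The map $\eta$ exhibits $P_f$ as the left Kan extension of $P_{\C}$ along $f^{\op}$.
Moreover, the second map of \eqref{eq:restrict} is an equivalence for every $G$.
\end{proposition}

\begin{proof}
Fix $c'\in\C$. For any $Q\colon\D^{\op}\to\Sp$, the Yoneda lemma identifies
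\[
  \Map\bigl(\D(-,f(c')),Q\bigr)\longrightarrow\Map\bigl(\C(-,c'),f^*Q\bigr)
\]
with the identity of $Q(f(c'))$. Thus $h_{\id_{\C}}\to f^*h_f$ becomes a left Kan
extension after evaluation at each $c'$. Colimits in $\Fun(\C,\Sp)$ are computed
objectwise, so by (K) it is itself a left Kan extension. By
Proposition~\ref{prop:colim}, it remains one after we apply $\Lambda_{\C}$. This is
the first claim.

For the second, apply $\Map(\K,-)$ to the map in question. By \eqref{eq:cotensor}
the result is $\Map(P_f,G^{\K})\to\Map(P_{\C},f^*(G^{\K}))$, which is an equivalence
by the first claim.
\end{proof}

\begin{corollary}\label{cor:test}
For $F=\D(d,-)\colon\D\to\CAT$, the marked colimits of $Ff$ and of $F$ exist, and
the comparison map is
$A_f(d)\colon\Loc(\C_{d/}^\dagger)\to\Loc(\D_{d/}^\dagger)$.
\end{corollary}

\begin{proof}
Take $G=\Fun(\D(d,-),\X)$ in \eqref{eq:restrict}. The second map is an equivalence
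by Proposition~\ref{prop:kan}. Lemma~\ref{lem:coyoneda} identifies the first,
naturally in $\X$, with the map $\Fun(P_{\D}(d),\X)\to\Fun(P_f(d),\X)$ given by
precomposition with $A_f(d)$.
\end{proof}

\section{The cofinality criterion}

We begin with the equivalence of (a) and (b) in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ab}
The functor $f$ is marked cofinal if and only if $A_f(d)$ is an equivalence for
every $d\in\D$.
\end{theorem}

\begin{proof}
If $f$ is marked cofinal, then every $A_f(d)$ is an equivalence by
Corollary~\ref{cor:test}. Conversely, suppose that $A_f$ is an equivalence. By
Proposition~\ref{prop:kan}, both maps of \eqref{eq:restrict} are then equivalences
for every $G$. For any $F\colon\D\to\BB$, their composite is thus an equivalence
\[
  \Nat\bigl(P_{\D},\BB(F(-),b)\bigr)\simeq\Nat\bigl(P_{\C},\BB(Ff(-),b)\bigr)
\]
of functors of $b\in\BB$. One side is corepresentable if and only if the other is,
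and in that case the comparison map is an equivalence.
\end{proof}

We turn to conditions (1)--(3) of Theorem~\ref{thm:main}(c). Call
$v\colon d\to f(c)$ \emph{$f$-initial} if $(c,v)$ is initial in
$\Loc(\C_{d/}^\dagger)$. Since localizations are essentially surjective,
condition~(3) says that $v\circ u$ is $f$-initial whenever $v$ is $f$-initial and
$u$ is marked.

\begin{remark}
In \cite[Theorem 5.10]{Ab}, condition (3) asks for a Cartesian edge over $u$ between
given initial objects $x\in P_f(d)$ and $y\in P_f(d')$. Such an edge exists exactly
when $x\simeq u^*y$, so in the presence of (1) the two formulations are equivalent.
\end{remark}

\begin{proposition}\label{prop:A}
If $f$ satisfies \textup{(1)--(3)}, then $\Loc(\C^\dagger)\to\Loc(\D^\dagger)$ is an
equivalence.
\end{proposition}

\begin{proof}
It is enough to show that $f^*\colon\Fun^\dagger(\D,\X)\to\Fun^\dagger(\C,\X)$ is an
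equivalence for every $\infty$-category $\X$.

Let $H\in\Fun^\dagger(\C,\X)$. Its restriction to $\C_{d/}$ inverts the marked
edges, so by (1) and Lemma~\ref{lem:initial}(i) it has a limit. Hence $f_*H$ exists
by (K). The same lemma shows that
\[
  \varepsilon_c\circ f_*H(v)\ \text{ is an equivalence for every $f$-initial }
  v\colon d\to f(c).
\]
By (2) we may take $v=\id_{f(c)}$, so $\varepsilon\colon f^*f_*H\to H$ is an
equivalence. It follows that $f_*H$ inverts every $f$-initial morphism. If
$u\colon d\to d'$ is marked, then $g_{d'}$ and $g_{d'}\circ u$ are $f$-initial by
(1) and (3), so $f_*H$ inverts $u$. Thus $f_*H\in\Fun^\dagger(\D,\X)$, and $f^*$ has
a right adjoint with invertible counit.

By (1) and Lemma~\ref{lem:initial}(ii), the edge $\id_d\to g_d$ of $\D_{d/}$ joins
two initial objects of $\Loc(\D_{d/}^\dagger)$, so it is invertible there. Its image
$g_d\colon d\to f(c)$ is therefore inverted by every functor in
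$\Fun^\dagger(\D,\X)$. As $d$ is arbitrary, $f^*$ is conservative. By a triangle
identity $f^*$ inverts the unit, so the unit is invertible too.
\end{proof}

\begin{lemma}\label{lem:slice}
If $f$ satisfies \textup{(1)--(3)}, then so does
$f_a\colon\C_{a/}^\dagger\to\D_{a/}^\dagger$ for every $a\in\D$.
\end{lemma}

\begin{proof}
Let $x\colon a\to d$ be an object of $\D_{a/}$. The projection
$(\D_{a/})_{x/}\to\D_{d/}$ is a trivial fibration \cite[Proposition 2.1.2.5]{HTT},
and so is its base change $(\C_{a/})_{x/}\to\C_{d/}$. These are maps of left
fibrations over $\D$ and $\C$ respectively, and all the markings are pulled back
from $\D$ and $\C$. Both maps therefore induce equivalences on localizations.

Consequently, a morphism $x\to f_a(y)$ is initial in the localization of
$(\C_{a/})_{x/}$, or of $(\D_{a/})_{x/}$, exactly when its image $d\to f(c)$ is
initial in the localization of $\C_{d/}$, or of $\D_{d/}$, respectively. Lifting
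$g_d$ to $(\C_{a/})_{x/}$ gives (1) for $f_a$. Conditions (2) and (3) follow because
$\D_{a/}\to\D$ preserves marked morphisms and composites.
\end{proof}

The next result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:bc}
The map $A_f(d)$ is an equivalence for every $d\in\D$ if and only if $f$ satisfies
\textup{(1)--(3)}.
\end{theorem}

\begin{proof}
Suppose that (1)--(3) hold. By Lemma~\ref{lem:slice}, Proposition~\ref{prop:A}
applies to $f_d\colon\C_{d/}^\dagger\to\D_{d/}^\dagger$, and it says that $A_f(d)$
is an equivalence.

For the converse, recall that $\id_d$ is initial in $\Loc(\D_{d/}^\dagger)$ by
Lemma~\ref{lem:initial}(ii). A marked morphism $u\colon d\to d'$ gives a marked edge
$\id_d\to u$ of $\D_{d/}$, so $u$ is initial there as well. Since
$u^*(\id_{d'})\simeq u$, the functor $u^*\colon P_{\D}(d')\to P_{\D}(d)$ preserves
initial objects. If $A_f$ is an equivalence, these three statements transfer from
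$P_{\D}$ to $P_f$ and give (1), (2) and (3) respectively. For (1) we also use that
the initial object of $\Loc(\C_{d/}^\dagger)$ is represented by an object of
$\C_{d/}$.
\end{proof}

\begin{corollary}[Theorem A$^\dagger$]
A marked cofinal functor $f\colon\C^\dagger\to\D^\dagger$ induces an equivalence
$\Loc(\C^\dagger)\simeq\Loc(\D^\dagger)$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:ab} and~\ref{thm:bc}, $f$ satisfies (1)--(3). Apply
Proposition~\ref{prop:A}.
\end{proof}

\end{document}
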